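\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Pbb}{\mathbb{P}}
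\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\numberwithin{equation}{section}

\begin{document}
\title{Tilts of glued silting objects and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A full exceptional sequence and its mutations give rise, by glueing along recollements, to a family of silting objects. We determine exactly when this family is closed under all HRS-tilts with length heart. The condition holds for Beilinson's sequence on a projective space of any dimension. We deduce a classification of the two-term presilting complexes over the Beilinson algebra and of the algebras tilting-cotilting equivalent to it, and we show that the corresponding support $\tau$-tilting graphs are connected. We also prove that the glued stability conditions form a connected component of the space of stability conditions whose phases are not dense.
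\end{abstract}
\maketitle

\section{Introduction}

Silting objects classify the bounded t-structures with length heart in the derived category of a finite dimensional algebra \cite{KY}. Liu, Vit\'oria and Yang showed in \cite{LVY} how to glue them along a recollement, and raised the question of which silting objects arise in this way. For piecewise hereditary algebras all of them do \cite{LV}, and they are all related by mutation \cite{AI}. The first geometric examples beyond that case are the projective spaces $\Pbb^n$, $n\geq 2$. Their derived categories have many recollements, coming from the mutations of the exceptional sequence $(\Ocal,\Ocal(1),\dots,\Ocal(n))$. These mutations were studied by Gorodentsev and Rudakov \cite{GR}, Bondal \cite{Bo}, and Bondal and Polishchuk \cite{BP}.

Given a full exceptional sequence $\bE$, let $\Gcal(\bE)$ be the set of silting objects whose indecomposable summands form a sequence obtained from $\bE$ by mutations and shifts. Each of these is glued from copies of the derived category of the ground field. The basic way of producing new silting objects from them is the HRS-tilt at a torsion pair. For $\Pbb^n$ the torsion pairs in question live in wild module categories, and there is no a priori reason for such a tilt to be a composition of finitely many mutations, or to have exceptional summands.

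We call $\bE$ \textbf{pure} if, in every sequence obtained from it by mutations, the morphisms between any two terms are concentrated in at most one degree. Our main result is as follows.

\medskip
\noindent\textbf{Theorem} (Theorems \ref{main} and \ref{connected}, Corollary \ref{class})
\textit{The following are equivalent for a full exceptional sequence $\bE$.
\begin{enumerate}
\item[(a)] $\bE$ is pure;
\item[(b)] every silting object which is two-term with respect to an element of $\Gcal(\bE)$ lies in $\Gcal(\bE)$;
\item[(c)] $\Gcal(\bE)$ is closed under irreducible silting mutation.
\end{enumerate}
In this case $\Gcal(\bE)$ is a single mutation class and, for every $M\in\Gcal(\bE)$, the support $\tau$-tilting exchange graph of $\End(M)$ is connected.}
\medskip

Beilinson's sequence is pure by the work of Bondal and Polishchuk. We obtain the following consequences, in every dimension. Call a sequence of sheaves on $\Pbb^n$ \textbf{constructible} if it is obtained from Beilinson's by mutations and shifts, and let $B_n$ be the Beilinson algebra.

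\medskip
\noindent\textbf{Theorem} (Theorems \ref{Pn} and \ref{stab})
\textit{Let $\bE=(\Ocal,\dots,\Ocal(n))$ on the complex projective space $\Pbb^n$.
\begin{enumerate}
\item Every two-term presilting complex over $B_n$ is a direct sum of shifts of vector bundles from one constructible sequence.
\item A basic algebra is tilting-cotilting equivalent to $B_n$ if and only if it is the endomorphism algebra of a constructible sequence.
\item The stability conditions which have a gap in their set of phases, with heart at that gap given by an element of $\Gcal(\bE)$, form a connected open subset of $\Stab(\Pbb^n)$. At every point of its boundary the phases of semistable objects are dense in $\mathbb{R}$.
\end{enumerate}}
\medskip

These results fall short of a complete answer to the question of \cite{LVY} for $\Pbb^n$. We do \emph{not} prove that every silting object lies in $\Gcal(\bE)$. We prove that no other silting object can be reached from $\Gcal(\bE)$ by a finite chain of HRS-tilts with length hearts. For $n=3$, Nordskova and Van den Bergh \cite{NV} have shown that all full exceptional sequences are related by mutations and shifts. For general smooth projective varieties this fails \cite{No}.

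The proof reduces a rigid object step by step along Kronecker subquotients. This idea is familiar for hereditary algebras, for instance from the algorithm of Derksen and Weyman \cite{DW}, and from edge reduction for matrix problems. What makes it work without any bound on the homological dimension is an inequality between the degrees of morphisms in a pure sequence (lemma \ref{degrees}). The argument for connectedness follows Hubery's for hereditary algebras \cite{Hu}. Stability conditions attached to exceptional sequences were introduced by Macr\`i \cite{Ma}, their position in $\Stab(\Pbb^2)$ was described by Li \cite{Li}, and density of phases was studied in \cite{DHKK}.

Section 2 contains the preliminaries. In section 3 we classify certain rigid objects built from a pure sequence, and in section 4 we apply this to HRS-tilts and mutation. Section 5 treats projective spaces and section 6 stability conditions.

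\section{Preliminaries}

Throughout, $\Kbb$ is an algebraically closed field and $\Dcal$ is an idempotent complete, algebraic, $\Kbb$-linear triangulated category. We write $\Hom^p(X,Y)=\Hom(X,Y[p])$ and assume that the graded vector space $\Hom^\bullet(X,Y)=\bigoplus_p\Hom^p(X,Y)$ is finite dimensional. An object $X$ is \textbf{rigid} if $\Hom^1(X,X)=0$.

\subsection{Exceptional sequences}
We refer to \cite{Bo} for this subsection. A sequence $\bE=(E_1,\dots,E_r)$ is \textbf{exceptional} if $\Hom^\bullet(E_i,E_i)=\Kbb$ for all $i$ and $\Hom^\bullet(E_j,E_i)=0$ for $j>i$. It is \textbf{full} if $\thick(\bE)=\Dcal$. A \textbf{mutation} replaces two neighbours $(E,F)$ by $(L_EF,E)$ or by $(F,R_FE)$, where
\[
L_EF=\cone\big(\Hom^\bullet(E,F)\otimes E\to F\big),\qquad
R_FE=\cone\big(E\to \Hom^\bullet(E,F)^*\otimes F\big)[-1].
\]
If $\Hom^\bullet(E,F)=0$, both operations just transpose $E$ and $F$. Two sequences are \textbf{equivalent} if they are related by mutations and by shifts of individual terms.

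\begin{definition}
An exceptional sequence is \textbf{pure} if, for every equivalent sequence $(F_1,\dots,F_r)$ and all $i<j$, the space $\Hom^\bullet(F_i,F_j)$ is concentrated in at most one degree. When it is non-zero we denote this degree by $d(F_i,F_j)$.
\end{definition}

\begin{remark}\label{subsequence}
Any subsequence of $\bE$ is an initial segment of an equivalent sequence: move the omitted terms to the right end by right mutations, starting with the last one. Hence subsequences of pure sequences are pure, and it suffices to check the definition for $j=i+1$.
\end{remark}

For an exceptional sequence $\bF=(F_1,\dots,F_r)$, let $\langle\bF\rangle$ be the subcategory of iterated extensions of the $F_i$, with no shifts allowed. The classes $[F_i]$ are linearly independent in the Grothendieck group, because their Euler matrix is unitriangular. So the number of times $F_i$ occurs in $X\in\langle\bF\rangle$ is well defined. These numbers form the \textbf{multiplicity vector} of $X$, and their sum is its \textbf{length}.

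For each $i$ and each $X\in\thick(\bF)$ there is a triangle
\begin{equation}\label{cut}
X'\longrightarrow X\longrightarrow X''\longrightarrow X'[1]
\end{equation}
with $X'\in\thick(F_{i+1},\dots,F_r)$ and $X''\in\thick(F_1,\dots,F_i)$. The objects $X'$ and $X''$ are given by triangle functors, which send each $F_j$ to itself or to zero. Therefore, if $X\in\langle\bF\rangle$, then $X'\in\langle F_{i+1},\dots,F_r\rangle$ and $X''\in\langle F_1,\dots,F_i\rangle$.

\subsection{Kronecker pairs}
The following lemma collects standard facts.

\begin{lemma}\label{kronecker}
Let $(F,F')$ be an exceptional pair with $\Hom^\bullet(F,F')$ non-zero and concentrated in degree $1$, and let $K\in\langle F,F'\rangle$ be rigid.
\begin{enumerate}
\item We have $K\cong G^a\oplus G'^b$ for a pair $(G,G')$ of objects of $\langle F,F'\rangle$ which is equivalent to $(F,F')$. If both $F$ and $F'$ occur in $K$, then $a+b$ is smaller than the length of $K$.
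\item If $K$ is indecomposable and different from $F$ and $F'$, there is an indecomposable $Y\in\langle F,F'\rangle$ with smaller multiplicity vector such that $K\oplus Y$ is rigid.
\end{enumerate}
\end{lemma}

Here and below, \emph{smaller} means componentwise at most, and not equal.

\begin{proof}
Let $m=\dim\Hom^1(F,F')$. Then $F'\oplus R_{F'}F$ is a tilting object of $\thick(F,F')$, and its endomorphism algebra is the path algebra $\Lambda$ of the quiver with two vertices and $m$ parallel arrows. The resulting equivalence $\thick(F,F')\simeq\Dcal^b(\Lambda)$ takes $F$ and $F'$ to the simple modules, and so takes $\langle F,F'\rangle$ to the module category.

A rigid $\Lambda$-module is a sum of copies of two neighbours in the preprojective or in the preinjective component. All such pairs of neighbours arise from the pair of simple modules by mutations and shifts. A semisimple module containing both simple modules is not rigid, which gives the inequality in (1). For (2), take the neighbour of $K$ on the side of the simple module at the end of its component.
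\end{proof}

\subsection{Silting objects and HRS-tilts}
An object $M$ is \textbf{presilting} if $\Hom^p(M,M)=0$ for $p>0$, and \textbf{silting} if moreover $\thick(M)=\Dcal$. We identify silting objects with the same additive closure. The \textbf{irreducible left mutation} of a basic silting object at an indecomposable summand $X$ replaces $X$ by the cone of its minimal left approximation by the other summands. Right mutation is the inverse operation \cite{AI}.

An object $U$ is \textbf{two-term} with respect to a silting object $M$ if there is a triangle
\begin{equation}\label{two-term}
M^1\stackrel{f}{\longrightarrow} M^0\stackrel{\pi}{\longrightarrow} U\longrightarrow M^1[1],\qquad M^0,M^1\in\add M.
\end{equation}
The two-term objects are closed under extensions, and $\Hom^p$ vanishes between them for $p\geq 2$. So a rigid two-term object is presilting. We use the following results.
\begin{enumerate}
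\item[(S1)] Every two-term presilting object is a summand of a two-term silting object, its Bongartz completion. Two two-term silting objects are related by an irreducible mutation exactly when they differ in one summand. The resulting graph is the support $\tau$-tilting exchange graph of $\End(M)$. See \cite{AIR,IJY} and \cite[section 4]{Ja}.
\item[(S2)] Let $U$ be two-term presilting, with Bongartz completion $N$. The functor $\Dcal\to\Dcal/\thick(U)$ induces a bijection from the two-term silting objects containing $U$ to the silting objects of the quotient which are two-term with respect to the image of $N$. It preserves the partial order, and hence irreducible mutations. See \cite[theorem 2.37]{AI} and \cite[section 4]{Ja}.
\item[(S3)] Let $\Dcal=\Dcal^b(R)$ for a finite dimensional algebra $R$ of finite global dimension. Silting objects $M$ correspond bijectively to bounded t-structures with length heart $\Hcal_M\simeq\mathrm{mod}\End(M)$. A silting object $N$ is two-term with respect to $M$ exactly when its t-structure is an HRS-tilt of that of $M$. Irreducible mutations correspond to tilts at simple objects. See \cite{KY} and \cite[section 2]{LVY}.
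\end{enumerate}

\subsection{Glueing}
Consider a recollement of $\Dcal$ with embeddings $i_*:\Ycal\to\Dcal$ and $j_!:\Xcal\to\Dcal$, and let $X\in\Xcal$ and $Y\in\Ycal$ be silting. By \cite[theorem 3.1]{LVY}, the glued co-t-structure is associated with the silting object $i_*Y\oplus K_X$, where $K_X$ is the cone of
\[
i_*\beta_{\geq1}i^!j_!X\longrightarrow j_!X
\]
and $\beta_{\geq 1}$ is a truncation for the co-t-structure of $Y$. If $\Hom^p(i_*Y,j_!X)=0$ for all $p>0$, the truncation can be taken to be zero, and $K_X=j_!X$.

A full exceptional sequence $\bF=(F_1,\dots,F_r)$ gives a recollement with $\Ycal=\thick(F_1,\dots,F_{r-1})$ and $j_!\Xcal=\thick(F_r)\simeq\Dcal^b(\Kbb)$. Iterating, we glue $F_1,\dots,F_r$ to a silting object $M(\bF)$ of $\Dcal$. If $\bigoplus F_i$ is presilting, then $M(\bF)=\bigoplus F_i$ by the last observation.

\begin{definition}
For a full exceptional sequence $\bE$, let $\Gcal(\bE)$ be the set of silting objects of the form $F_1\oplus\dots\oplus F_r$ with $(F_1,\dots,F_r)$ equivalent to $\bE$.
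\end{definition}

This set is closed under shifts, and it contains $\bigoplus E_i[iN]$ for $N\gg0$. Its elements are glued from $r$ copies of $\Dcal^b(\Kbb)$. In the setting of (S3) their t-structures are glued too, along the reflected recollements \cite[section 2.3]{LVY}.

\begin{remark}\label{simples}
In that setting, let $M=\bigoplus F_i\in\Gcal(\bE)$ and $S_i=L_{F_1}\cdots L_{F_{i-1}}F_i$. Then $\Hom^\bullet(F_j,S_i)$ is $\Kbb$ in degree zero for $j=i$, and vanishes otherwise. So the $S_i$ are the simple objects of $\Hcal_M$. They form the exceptional sequence $(S_r,\dots,S_1)$, which is equivalent to $\bE$.
\end{remark}

\section{Rigid objects built from a pure sequence}

We begin with the inequality on which the reduction rests.

\begin{lemma}\label{degrees}
Let $(F_0,\dots,F_m)$ be a pure sequence, $m\geq1$. Suppose that $\Hom^\bullet(F_0,F_m)$ and all the spaces $\Hom^\bullet(F_{a-1},F_a)$ are non-zero. Then
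\[
d(F_0,F_m)\leq\sum_{a=1}^m d(F_{a-1},F_a).
\]
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. For $m\geq2$ put $L=L_{F_1}F_2$ and $s=d(F_0,F_1)+d(F_1,F_2)$. The sequence $(F_0,L,F_1,F_3,\dots,F_m)$ is pure, and there is a triangle of graded vector spaces
\begin{equation}\label{composition}
\Hom^\bullet(F_1,F_2)\otimes\Hom^\bullet(F_0,F_1)\longrightarrow\Hom^\bullet(F_0,F_2)\longrightarrow\Hom^\bullet(F_0,L)\longrightarrow
\end{equation}
whose first term is non-zero and concentrated in degree $s$.

Let $m=2$ and $t=d(F_0,F_2)$. If $t\neq s$, the first map of (\ref{composition}) vanishes. Then $\Hom^\bullet(F_0,L)$ is non-zero in degrees $t$ and $s-1$, and purity forces $t=s-1$. In either case $t\leq s$.

Let $m\geq3$. Suppose that $\Hom^\bullet(F_a,F_b)\neq0$ for some pair $(a,b)\neq(0,m)$ with $b-a\geq2$. Then we apply the induction hypothesis to $(F_a,\dots,F_b)$ and to $(F_0,\dots,F_a,F_b,\dots,F_m)$, which are pure by remark \ref{subsequence}, and combine the two inequalities.

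If there is no such pair, then $\Hom^\bullet(F_0,F_2)=0=\Hom^\bullet(F_1,F_3)$. By (\ref{composition}), $\Hom^\bullet(F_0,L)$ is non-zero and lies in degree $s-1$. By the triangle defining $L$, we have $\Hom^\bullet(L,F_3)\cong\Hom^\bullet(F_2,F_3)$. The induction hypothesis for the pure sequence $(F_0,L,F_3,\dots,F_m)$ now gives the result.
\end{proof}

For the rest of this section, $\bF=(F_1,\dots,F_r)$ is a pure sequence such that
\begin{equation}\label{no ext2}
\Hom^p(F_i,F_j)=0\quad\text{for all $i,j$ and all } p\geq2.
\end{equation}
The same vanishing then holds between any two objects of $\langle\bF\rangle$.

\begin{lemma}\label{adjacent}
Suppose that $\bigoplus F_i$ is not rigid. Then the terms of $\bF$ can be reordered to give an equivalent sequence with two neighbours $(F,F')$ such that $\Hom^1(F,F')\neq0$.
\end{lemma}
\begin{proof}
Choose $i<j$ with $\Hom^1(F_i,F_j)\neq0$ and $j-i$ minimal. By minimality and (\ref{no ext2}), every other non-zero space $\Hom^\bullet(F_a,F_b)$ with $i\leq a<b\leq j$ lies in a degree $\leq0$.

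Let $I$ be the set of those $k$, with $i\leq k<j$, for which there is a chain $i=k_0<\dots<k_m=k$, $m\geq0$, with all $\Hom^\bullet(F_{k_{a-1}},F_{k_a})$ non-zero. Let $J$ be the complement of $I$ in $\{i,\dots,j-1\}$. By definition, $\Hom^\bullet(F_k,F_l)=0$ for $k\in I$ and $l\in J$. Also $\Hom^\bullet(F_k,F_j)=0$ for $k\in I\setminus\{i\}$. Indeed, otherwise there would be a chain from $i$ to $j$ with all steps of degree $\leq0$, and lemma \ref{degrees} would give $d(F_i,F_j)\leq0$.

Now rearrange $F_i,\dots,F_j$ as follows: first the terms indexed by $J$, then $F_i$ and $F_j$, then the terms indexed by $I\setminus\{i\}$, keeping the order within each group. Any two terms whose order has been reversed are orthogonal. So the rearrangement is a composition of transpositions of orthogonal neighbours, and these are mutations.
\end{proof}

\begin{lemma}\label{subquotient}
If $X\in\langle\bF\rangle$ is rigid, then so are the objects $X'$ and $X''$ of (\ref{cut}).
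\end{lemma}
\begin{proof}
Since $\Hom^\bullet(X',X'')=0$, we have $\Hom^1(X',X')\cong\Hom^1(X',X)$ and $\Hom^1(X'',X'')\cong\Hom^1(X,X'')$. These spaces sit in exact sequences
\begin{gather*}
\Hom^1(X,X)\longrightarrow\Hom^1(X',X)\longrightarrow\Hom^2(X'',X),\\
\Hom^1(X,X)\longrightarrow\Hom^1(X,X'')\longrightarrow\Hom^2(X,X'),
\end{gather*}
whose outer terms vanish because $X$ is rigid and $X,X',X''\in\langle\bF\rangle$.
\end{proof}

\begin{theorem}\label{rigid}
Let $\bF$ be a pure sequence satisfying (\ref{no ext2}), and let $X\in\langle\bF\rangle$ be rigid.
\begin{enumerate}
\item There is a sequence $(G_1,\dots,G_r)$ equivalent to $\bF$ such that $X\in\add(G_1\oplus\dots\oplus G_r)$.
\item If $X$ is indecomposable and is not a term of $\bF$, there is an indecomposable $Y\in\langle\bF\rangle$ with smaller multiplicity vector such that $X\oplus Y$ is rigid.
\end{enumerate}
\end{theorem}
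\begin{proof}
We use induction on the length of $X$, for all sequences at once. By remark \ref{subsequence} we may discard the terms which do not occur in $X$, and so assume that they all occur. If $\bigoplus F_i$ is rigid, then $X$ is a direct sum of terms of $\bF$ and there is nothing to prove.

Otherwise, by lemma \ref{adjacent}, we may assume that $\Hom^1(F_i,F_{i+1})\neq0$ for some $i$. By purity, $\Hom^\bullet(F_i,F_{i+1})$ is concentrated in degree $1$. Using (\ref{cut}) twice, we write $X$ as an iterated extension of three objects
\[
X_-\in\langle F_1,\dots,F_{i-1}\rangle,\qquad K\in\langle F_i,F_{i+1}\rangle,\qquad X_+\in\langle F_{i+2},\dots,F_r\rangle.
\]
The object $K$ is rigid by two applications of lemma \ref{subquotient}, and both $F_i$ and $F_{i+1}$ occur in it. Write $K\cong G^a\oplus G'^b$ as in lemma \ref{kronecker}(1), and put
\[
\bF'=(F_1,\dots,F_{i-1},G,G',F_{i+2},\dots,F_r).
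\]
This sequence is equivalent to $\bF$, hence pure. Its terms lie in $\langle\bF\rangle$, so it satisfies (\ref{no ext2}). Moreover $X\in\langle\bF'\rangle$. Since $a+b$ is smaller than the length of $K$, the length of $X$ with respect to $\bF'$ is smaller than its length with respect to $\bF$. Statement (1) follows by induction.

For (2), suppose first that $X$ is a term of $\bF'$. Then it is $G$ or $G'$, and lemma \ref{kronecker}(2) applies. Otherwise induction gives an object $Y\in\langle\bF'\rangle$ whose multiplicity vector with respect to $\bF'$ is smaller than that of $X$. The terms of $\bF'$ are non-zero objects of $\langle\bF\rangle$, so the same is true with respect to $\bF$.
\end{proof}

\section{HRS-tilts of glued silting objects}

In this section $\bE$ is a full exceptional sequence of length $r$ in $\Dcal$.

\begin{lemma}\label{signs}
Let $M=E_1\oplus\dots\oplus E_r$ be silting and let $U$ be a rigid object, two-term with respect to $M$. Then there are $\epsilon_i\in\{0,1\}$ such that $U\in\langle E_1[\epsilon_1],\dots,E_r[\epsilon_r]\rangle$. This sequence satisfies (\ref{no ext2}).
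\end{lemma}
\begin{proof}
We may choose the map $f$ in (\ref{two-term}) to lie in the radical of $\add M$. We recall the well-known argument showing that $M^0$ and $M^1$ then have no common summand. Let $g:M^1\to M^0$ be any map. The composite $U[-1]\to M^1\to M^0\to U$ through $g$ vanishes by rigidity, so $\pi g=hf$ for some $h:M^0\to U$. Since $\Hom^1(M^0,M^1)=0$, we have $h=\pi u$ with $u\in\End(M^0)$. Then $\pi(g-uf)=0$, so $g=uf+fv$ for some $v\in\End(M^1)$. Thus every map $M^1\to M^0$ is radical, as required.

Put $\epsilon_i=1$ if $E_i$ is a summand of $M^1$, and $\epsilon_i=0$ otherwise. The first claim follows from (\ref{two-term}). The second holds because all $E_i[\epsilon_i]$ are two-term.
\end{proof}

Combining this with theorem \ref{rigid}(1), we obtain the following.

\begin{proposition}\label{presilting}
Let $\bE$ be pure, and let $U$ be a rigid object which is two-term with respect to some $M\in\Gcal(\bE)$. Then $U\in\add(G_1\oplus\dots\oplus G_r)$ for a sequence $(G_1,\dots,G_r)$ equivalent to $\bE$. \qed
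\end{proposition}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\bE$ is pure;
\item[(b)] every silting object which is two-term with respect to an element of $\Gcal(\bE)$ lies in $\Gcal(\bE)$;
\item[(c)] $\Gcal(\bE)$ is closed under irreducible left and right mutation.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b): Apply proposition \ref{presilting} to such a silting object $U$. Since $U$ generates $\Dcal$, every $G_i$ is a summand of it.

(b)$\Rightarrow$(c): A left mutation of $M$ is two-term with respect to $M$, and a right mutation is two-term with respect to $M[-1]$.

(c)$\Rightarrow$(a): Suppose that $\bE$ is not pure. By remark \ref{subsequence}, some equivalent sequence $\bF$ has neighbours $(F,F')$ such that $\Hom^\bullet(F,F')$ is non-zero in at least two degrees. Shift $F'$ so that the highest of these degrees is $0$, and let $d<0$ be another. Shift the remaining terms so that all other morphisms between distinct terms have negative degree. Then $\bigoplus F_i\in\Gcal(\bE)$. Its left mutation at $F$ replaces $F$ by the indecomposable object $C$ in the triangle
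\[
F\longrightarrow\Hom(F,F')^*\otimes F'\longrightarrow C\longrightarrow F[1].
\]
We have $\Hom(F',C)\neq0$, because $\Hom^\bullet(F',F)=0$. Also $\Hom^d(F,F')$ embeds in $\Hom^{d+1}(C,F')$, because $\Hom^d(F',F')=0$. So the distinct summands $C$ and $F'$ cannot both belong to an exceptional sequence, and (c) fails.
\end{proof}

In the setting of (S3), condition (b) says that the glued t-structures attached to $\Gcal(\bE)$ are closed under all HRS-tilts with length heart. The torsion pair need not be compatible with any recollement given in advance, in contrast with \cite[section 6]{LVY}. We show next that each such tilt is a composition of finitely many irreducible left and right mutations, which can be chosen within the two-term range.

\begin{theorem}\label{connected}
Let $\bE$ be pure and $M\in\Gcal(\bE)$. Any two silting objects which are two-term with respect to $M$ are joined by a chain of irreducible mutations through such objects. Equivalently, the support $\tau$-tilting exchange graph of $\End(M)$ is connected.
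\end{theorem}
\begin{proof}
We may assume that $M=\bigoplus E_i$. We use induction on $r$. For $r=1$ the only objects are $M$ and its mutation $M[1]$. Let $r\geq2$. For an indecomposable two-term presilting object $G$, let $\Sigma(G)$ be the set of two-term silting objects containing $G$.

We claim that $\Sigma(G)$ is connected. The Bongartz completion $N$ of $G$ lies in $\Gcal(\bE)$ by theorem \ref{main}. So its summands form a pure sequence $(N_1,\dots,N_r)$, with $G=N_t$ say. The quotient $\Dcal/\thick(G)$ is equivalent to $G^\perp=\{X:\Hom^\bullet(G,X)=0\}$, and the quotient functor corresponds to $L_G$. The image of $N$ is therefore the direct sum of
\[
(N_1,\dots,N_{t-1},L_GN_{t+1},\dots,L_GN_r).
\]
This is a full exceptional sequence of length $r-1$ in $G^\perp$, and it is pure by remark \ref{subsequence}. The claim follows from (S2) and the induction hypothesis.

If $G\oplus G'$ is two-term and rigid, then $\Sigma(G)$ and $\Sigma(G')$ meet, by (S1). Let $\|G\|$ be the sum of the absolute values of the coordinates of $[G]$ in the basis $[E_1],\dots,[E_r]$. Suppose that $G$ is not of the form $E_i$ or $E_i[1]$, and choose a sequence $\bF$ with $G\in\langle\bF\rangle$ by lemma \ref{signs}. The objects of $\langle\bF\rangle$ are two-term, and $\|\cdot\|$ is their length. Theorem \ref{rigid}(2) thus provides an indecomposable two-term object $G'$ such that $G\oplus G'$ is rigid and $\|G'\|<\|G\|$. Repeating this, we connect $\Sigma(G)$ to some $\Sigma(E_i)$ or $\Sigma(E_i[1])$, and hence to $M$ or to $M[1]$.

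Finally, $E_1\oplus E_2[1]$ is rigid because $\Hom(E_2,E_1)=0$. So $M\in\Sigma(E_1)$ and $M[1]\in\Sigma(E_2[1])$ are connected to each other.
\end{proof}

\begin{corollary}\label{class}
If $\bE$ is pure, the following sets of silting objects coincide:
\begin{enumerate}
\item $\Gcal(\bE)$;
\item the glued objects $M(\bF)$, for all sequences $\bF$ equivalent to $\bE$;
\item the objects obtained from $M(\bE)$ by irreducible left and right mutations;
\item the objects obtained from $M(\bE)$ by repeatedly shifting and passing to two-term silting objects.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $M\sim N$ if $M$ and $N$ are related as in (4). This relation is symmetric: if $N$ is two-term with respect to $M$, then $M[1]$ is two-term with respect to $N$. We first show that $M(\bF)\sim M(\bE)$ for every $\bF$ equivalent to $\bE$.

Glueing of co-t-structures preserves inclusions and commutes with the shift. Hence replacing one term $F_i$ by $F_i[1]$ replaces $M(\bF)$ by a silting object which is two-term with respect to it. So the class of $M(\bF)$ does not depend on the shifts of the terms.

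Now consider a mutation of $\bF$ replacing $(F,F')$ by $(F',R_{F'}F)$. Shift $F'$ so that $\Hom^\bullet(F,F')$ lies in degree $0$. Shift the other terms so that $\bigoplus F_i$ is silting, with all other morphisms between distinct terms in negative degree. The left mutation of $\bigoplus F_i$ at $F$ replaces $F$ by $R_{F'}F[1]$. It is therefore the glued object of the mutated sequence, suitably shifted. This proves the claim.

Thus (1) is contained in (2), and (2) in (4). The set (1) is non-empty, and it is closed under $\sim$ by theorem \ref{main}, so these three sets agree. The set (3) is contained in (4). The reverse inclusion follows from theorem \ref{connected}.
\end{proof}

\section{Projective spaces}

The next proposition is due to Bondal and Polishchuk \cite{Bo,BP}. We include their argument, since it is short.

\begin{proposition}\label{helix}
Let $\Acal$ be the heart of a t-structure on $\Dcal$. Suppose that $\Dcal$ has a Serre functor $S$ such that $S[-n]$ restricts to an autoequivalence of $\Acal$. Let $\bE=(E_0,\dots,E_n)$ be a full exceptional sequence of objects of $\Acal$. Then every equivalent sequence consists, up to shifts, of objects of $\Acal$ with all morphisms between them in degree $0$. In particular, $\bE$ is pure.
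\end{proposition}
\begin{proof}
Put $X_0=E_0$ and $X_k=(R_{E_k}X_{k-1})[1]$. There are triangles
\[
X_{k-1}\longrightarrow V_k\otimes E_k\longrightarrow X_k\longrightarrow X_{k-1}[1],\qquad V_k=\Hom^\bullet(X_{k-1},E_k)^*\cong\Hom^\bullet(E_k,X_k).
\]
As $\bE$ is full, $X_n\cong S^{-1}E_0[n]$, which lies in $\Acal$. If $X_{k-1}\in\Dcal^{\leq0}$, then $V_k$ lies in degrees $\leq0$, and so $X_k\in\Dcal^{\leq0}$. If $X_k\in\Dcal^{\geq0}$, then $V_k$ lies in degrees $\geq0$, and so $X_{k-1}\in\Dcal^{\geq0}$. Hence all $X_k$ lie in $\Acal$ and all $V_k$ lie in degree $0$.

The sequence $(E_1,\dots,E_n,X_n)$ again satisfies the hypotheses. Rotating repeatedly in this way, we find that $\Hom^\bullet(E_i,E_{i+1})$ lies in degree $0$ and $(R_{E_{i+1}}E_i)[1]\in\Acal$, for all $i$. The dual argument shows that $(L_{E_i}E_{i+1})[-1]\in\Acal$. So the hypotheses are preserved by mutation, up to shifts. By remark \ref{subsequence}, any two terms are neighbours in some equivalent sequence, which finishes the proof.
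\end{proof}

Let $\Kbb=\mathbb{C}$. The proposition applies to any full exceptional sequence of $n+1$ sheaves on a smooth projective variety of dimension $n$. This includes the odd-dimensional quadrics and the Fano threefolds $V_5$ and $V_{22}$. Full exceptional sequences on del Pezzo surfaces are pure as well, by \cite{KO}. We spell out the consequences for $\Pbb^n$.

Let $\bE=(\Ocal,\dots,\Ocal(n))$ and $B_n=\End(\Ocal\oplus\dots\oplus\Ocal(n))$, so that $\Dcal^b(\mathrm{coh}\,\Pbb^n)\simeq\Dcal^b(B_n)$. The constructible sequences, that is, the sequences of sheaves equivalent to $\bE$, consist of vector bundles \cite{GR}. By proposition \ref{helix}, their direct sums are tilting objects. Recall that tilting-cotilting equivalence is the equivalence relation on algebras generated by passing to the endomorphism algebra of a tilting module of projective dimension at most one.

\begin{theorem}\label{Pn}
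Let $n\geq1$.
\begin{enumerate}
\item Every rigid object which is two-term with respect to an element of $\Gcal(\bE)$ is a direct sum of shifts of bundles from one constructible sequence. This applies in particular to the two-term presilting complexes over $B_n$.
\item Every t-structure obtained from the standard one on $\Dcal^b(B_n)$ by a finite chain of HRS-tilts with length hearts is given by an element of $\Gcal(\bE)$. It is thus glued from $n+1$ copies of $\Dcal^b(\mathbb{C})$, and the simple objects of its heart are shifts of the bundles of a constructible sequence.
\item A basic algebra is tilting-cotilting equivalent to $B_n$ if and only if it is the endomorphism algebra of a constructible sequence. The support $\tau$-tilting exchange graph of any such algebra is connected.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (1) follows from propositions \ref{presilting} and \ref{helix}. Statement (2) follows from theorem \ref{main}, (S3) and remark \ref{simples}.

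For (3), an algebra tilting-cotilting equivalent to $B_n$ is the endomorphism algebra of a tilting object $T$ in the set (4) of corollary \ref{class}. So $T=\bigoplus F_i[a_i]$ for a constructible sequence $(F_0,\dots,F_n)$. Since $T$ is tilting, $a_i=a_j$ whenever $\Hom(F_i,F_j)\neq0$. The category $\Dcal^b(\mathrm{coh}\,\Pbb^n)$ has no non-trivial orthogonal decomposition, so all the $a_i$ agree.

Conversely, let two constructible sequences differ by one mutation, and let $T$ and $T'$ be their direct sums. Up to exchanging $T$ and $T'$, they differ in the end terms of an exact sequence
\[
0\longrightarrow F\longrightarrow\Hom(F,F')^*\otimes F'\longrightarrow F''\longrightarrow0,
\]
with $F\in\add T$, $F''\in\add T'$ and $F'$ a common summand. So $T'$ is two-term with respect to $T$. Also $\Hom^{-1}(T,T')=0$, as both are sheaves. Hence $T'$ is a tilting module of projective dimension one over $\End(T)$. The last assertion is theorem \ref{connected}.
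\end{proof}

The first statement has the following concrete form. Cokernels of maps between sums of copies of two fixed bundles were studied by Brambilla \cite{Bra}.

\begin{corollary}
Let $V$ be a coherent sheaf on $\Pbb^n$ with $\Ext^1(V,V)=0$ and with a resolution
\[
0\longrightarrow\bigoplus_i\Ocal(a_i)\longrightarrow\bigoplus_j\Ocal(b_j)\longrightarrow V\longrightarrow0,\qquad 0\leq a_i,b_j\leq n.
\]
Then $V$ is a direct sum of exceptional bundles from one constructible sequence. \qed
\end{corollary}

\section{Stability conditions}

Let $\Dcal=\Dcal^b(R)$ be as in (S3), and let $\bE$ be a pure full exceptional sequence of length $r$. We write $\Stab(\Dcal)$ for the space of stability conditions $\sigma=(Z,\Pcal)$ in the sense of Bridgeland \cite{Br} which satisfy the support property on $K_0(\Dcal)\cong\Zbb^r$.

We say that $\sigma$ has a \textbf{gap} at $\phi\in\mathbb{R}$ if $\Pcal((\phi-\varepsilon,\phi+\varepsilon))=0$ for some $0<\varepsilon<1/2$. The heart $\Pcal((\phi,\phi+1])$ at a gap is a length category. Indeed, the support property bounds $|Z|$ from below by some $c>0$ on semistable objects. So the additive function $\mathrm{Im}(e^{-i\pi\phi}Z)$ is at least $c\sin(\pi\varepsilon)$ on every non-zero object of the heart.

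Let $\Stab^{\mathrm{gap}}$ be the set of stability conditions with a gap, that is, those whose phases are not dense in $\mathbb{R}$. Let $\Stab^{\bE}$ be the subset of those having a gap whose heart is $\Hcal_M$ for some $M\in\Gcal(\bE)$.

\begin{theorem}\label{stab}
Let $\bE$ be pure.
\begin{enumerate}
\item If $\sigma\in\Stab^{\bE}$, then the heart at every gap of $\sigma$ is given by an element of $\Gcal(\bE)$.
\item The set $\Stab^{\mathrm{gap}}$ is open in $\Stab(\Dcal)$, and $\Stab^{\bE}$ is a connected component of it.
\item At every point of the boundary of $\Stab^{\bE}$, the phases of semistable objects are dense in $\mathbb{R}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Up to shift, the hearts at any two gaps of $\sigma$ are HRS-tilts of one another. So this follows from theorem \ref{main} and (S3).

(2) Let $\sigma$ have a gap at $\phi$, with $\varepsilon$ as above, and let $\sigma'=(Z',\Pcal')$ be a stability condition whose slicing is at distance less than $\varepsilon/2$ from that of $\sigma$. Then $\sigma'$ has a gap at $\phi$, and $\Pcal((\phi,\phi+1])\subseteq\Pcal'((\phi,\phi+1])$. An inclusion between hearts of bounded t-structures is an equality. Thus $\Stab^{\mathrm{gap}}$ is open and, by (1), $\sigma$ lies in $\Stab^{\bE}$ if and only if $\sigma'$ does. So $\Stab^{\bE}$ is open and closed in $\Stab^{\mathrm{gap}}$.

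It remains to show that it is connected. For $M\in\Gcal(\bE)$, let $U_M$ be the set of stability conditions with a gap whose heart is $\Hcal_M$. Up to rotation, its points are given by arbitrary choices of central charges in the open upper half-plane for the $r$ simple objects of $\Hcal_M$. Hence $U_M$ is connected. By corollary \ref{class}, it suffices to show that $U_M$ meets $U_{M'}$ when $M'$ is an irreducible left mutation of $M$.

Let $S$ be the simple object of $\Hcal_M$ corresponding to this mutation. It has no self-extensions by remark \ref{simples}, and $\Hcal_{M'}$ is the tilt at the torsion pair $({}^\perp S,\add S)$. Put $C=\dim\End(M)$ and choose $\delta$ with $0<\pi\delta<\arctan(1/C)$. Define $\sigma$ with heart $\Hcal_M$ by $Z(S)=e^{i\pi\delta}$ and $Z(S')=i$ for the other simple objects $S'$.

Let $X\not\cong S$ be a stable object of $\Hcal_M$, and let $t$ be the number of its composition factors different from $S$. As $S$ has the smallest phase, $\Hom(X,S)=0$. So the projective cover of $X$ has at most $t$ indecomposable summands, and $S$ occurs at most $Ct$ times in $X$. Therefore $\arg Z(X)\geq\arctan(1/C)$. It follows that $\sigma$ has a gap just above $\delta$, with heart $\Hcal_{M'}$, as well as a gap at $0$, with heart $\Hcal_M$.

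(3) By (2), a boundary point of $\Stab^{\bE}$ does not lie in $\Stab^{\mathrm{gap}}$.
\end{proof}

\begin{remark}
Every length heart occurs at a gap of some stability condition. So theorem \ref{stab} and corollary \ref{class} show that the following statements about $\Pbb^n$ are equivalent: every silting object is glued along a constructible sequence; irreducible silting mutation acts transitively on the silting objects of $\Dcal^b(B_n)$; the space $\Stab^{\mathrm{gap}}$ is connected. They hold for $n=1$ by \cite{AI}. Our method does not decide them in general, because lemma \ref{subquotient} needs the vanishing (\ref{no ext2}), which is not available for longer complexes.
\end{remark}

\end{document}
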